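\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}\newcommand{\HH}{\mathcal H}\newcommand{\II}{\mathcal I}
\newcommand{\jx}{\langle x\rangle}\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}{\par\smallskip\noindent$\bullet$\quad}

\begin{document}

\title{Sharp decay rates in wave guides with dissipation at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped wave equation on a wave guide $\R^d\times\omega$ when the damping is effective at infinity and geometric control may fail. For data with $k$ additional derivatives, Malloug and Royer bounded the contribution of high frequencies by $t^{-k/2}\ln(t)^{k/2+1}$. Under their assumptions we obtain $t^{-2k/3}$ if $d=1$ and $t^{-3k/4}$ if $d\ge2$. For a damping which is only bounded and measurable we obtain $(\sqrt t\,\ln t)^{-k}$. These estimates belong to a scale of rates valid for every cross-section. We show that each rate of the scale is optimal in this generality, including the power of the logarithm. The diffusive estimates for low frequencies are also extended to rough dampings.
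\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $d,n\in\N^*$ and $\Omega=\R^d\times\omega$, where $\omega\subset\R^n$ is open, bounded and connected. Unless otherwise stated, nothing is assumed about $\partial\omega$. Points of $\Omega$ are written $(x,y)$, and $\Delta$ is the Neumann Laplacian, defined by its form on $H^1(\Omega)$. Thus $-\Delta=-\Delta_x+T$, where $T\ge0$ is the Neumann Laplacian of $\omega$. We consider the problem
\begin{equation}\label{wave}
\partial_t^2u-\Delta u+a\,\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=U_0 .
\end{equation}
Throughout the paper the absorption index $a$ is measurable and, for some $c_0,c_1,r_0>0$,
\begin{equation}\label{H}
0\le a\le c_1\ \text{ on }\Omega,\qquad a(x,y)\ge c_0\ \text{ if }|x|\ge r_0 .
\end{equation}
A ray which stays in a section $\{x\}\times\omega$ may never be damped, so high frequencies decay only with a loss of derivatives. Low frequencies behave as for a heat equation.

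Malloug and Royer \cite[Theorem 1.1]{MR} proved local and global energy decay when $\omega$ is smooth and, for some $\rho>0$,
\begin{equation}\label{MR}
|\partial_x^\beta(a-1)|\le C\jx^{-\rho-|\beta|},\qquad |\beta|\le \tfrac d2+1 .
\end{equation}
Their bound is the sum of a diffusive term and of the high frequency term $t^{-k/2}\ln(t)^{k/2+1}$. The diffusive part has since been studied for asymptotically periodic media \cite{JR}, for unbounded damping \cite{AGRS} and in an abstract setting \cite{KLT}. Our main concern is the second term.

The rate $t^{-1/2}$ (for $k=1$) is the one found by Burq and Hitrik \cite{BH} on partially rectangular domains. Anantharaman and L\'eautaud \cite{AL} derived it from the observability of the Schr\"odinger group and asked whether it is optimal. Logarithmic losses in the passage from resolvent to semigroup can be avoided by the methods of \cite{BT,BCT,RSS}, but going beyond $t^{-1/2}$ requires a better resolvent estimate.

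Such estimates are known on the flat two-torus or the square. For the damping $(|x|-\sigma)_+^\beta$ the sharp rate is $t^{-(\beta+2)/(\beta+3)}$, see \cite{AL,St,K19,DK}. Under the condition $|\nabla a|\le Ca^{1-1/\alpha}$, Kleinhenz \cite{K25} obtained $t^{-(1+\alpha)/(2+\alpha)}$ when $a$ depends on one variable, and also when $a\in W^{9,\infty}$, $\alpha\ge4$ and $|\nabla^2a|\le Ca^{1/2}$. For an arbitrary bounded damping on the two-torus, Deng \cite{De} recently proved the rate $o(t^{-1/2})$, with no quantitative gain. On the other hand, the exponent $1/2$ is approached by unbounded dampings \cite{KW}, and it is sharp for damping at the boundary of a wave guide \cite{W}.

\medskip
Here we determine the best rates which hold for all cross-sections, with no assumption on the dependence of $a$ on $y$. The regularity in $x$ is measured by $\alpha\ge0$ through the condition
\begin{equation}\label{Ra}
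a(x',y)\le c_2\big(a(x,y)+|x-x'|^\alpha\big),\qquad x,x'\in\R^d,\ y\in\omega .
\end{equation}
For $\alpha=0$ this is no restriction. The condition holds if $a^{1/\alpha}$ is uniformly Lipschitz in $x$. For $\alpha\le2$ it holds as soon as $a(x+h,y)+a(x-h,y)-2a(x,y)=O(|h|^\alpha)$, because $a\ge0$. In particular, \eqref{MR} implies \eqref{Ra} with $\alpha=1$ if $d=1$ and with $\alpha=2$ if $d\ge2$. We set
\[
m_\alpha(\tau)=\begin{cases}\tau^{\frac1{1+\alpha}},&\alpha>0,\\ \tau/\ln(2+\tau)^2,&\alpha=0,\end{cases}
\qquad
\gamma_\alpha(t)=\begin{cases}t^{-\frac{1+\alpha}{2+\alpha}},&\alpha>0,\\ (\sqrt t\,\ln t)^{-1},&\alpha=0.\end{cases}
\]
For large $\tau$ we have $\gamma_\alpha(t)\simeq1/\tau$ when $t\simeq\tau m_\alpha(\tau)$.

For $\delta\in\R$ we use the norms
\[
\|(u,v)\|_{\EE^\delta}^2=\|\jx^\delta\nabla u\|^2+\|\jx^\delta v\|^2,\qquad
\|(u,v)\|^2_{\HH^\delta}=\|(u,v)\|_{\EE^\delta}^2+\|\jx^\delta u\|^2 .
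\]
Norms without subscript are $L^2$ norms or the corresponding operator norms. The energy space $\EE$ is the completion of $\HH^0=H^1(\Omega)\times L^2(\Omega)$ for the norm of $\EE^0$. Problem \eqref{wave} defines a contraction semigroup $e^{tA}$ on $\EE$. Its generator is the closure of $A(u,v)=(v,\Delta u-av)$, defined on $\mathcal D(\Delta)\times H^1(\Omega)$.

\begin{theorem}[Energy decay]\label{th-decay}
Assume \eqref{H} and \eqref{Ra}. Let $k\in\N^*$, $s_1,s_2\in[0,\frac d2]$, $s\in[0,1]$ and $\delta_j\ge s_j+s$, the inequality being strict if $s_j=\frac d2$. If $s>0$, assume moreover that $\omega$ is Lipschitz and that $|a-1|\le C\jx^{-\rho}$ with $\rho\ge s$ (and $\rho>1$ if $s=1$). Then there is $C\ge0$ such that for $t\ge2$ and $U_0\in\mathcal D(A^k)$ with $(1-A)^kU_0\in\HH^{\delta_2}$ the solution of \eqref{wave} satisfies
\begin{align*}
\|\jx^{-\delta_1}\nabla u(t)\|&\le C\big(t^{-\frac12(1+s_1+s_2+s)}+\gamma_\alpha(t)^k\big)\|(1-A)^kU_0\|_{\HH^{\delta_2}},\\
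\|\jx^{-\delta_1}\partial_tu(t)\|&\le C\big(t^{-\frac12(2+s_1+s_2)}+\gamma_\alpha(t)^k\big)\|(1-A)^kU_0\|_{\HH^{\delta_2}}.
\end{align*}
\end{theorem}

All the parameters allowed in \cite{MR} are allowed here, so we have the following consequence.

\begin{corollary}\label{cor}
In \cite[Theorem 1.1]{MR}, the term $t^{-k/2}\ln(t)^{k/2+1}$ can be replaced by $t^{-2k/3}$ if $d=1$ and by $t^{-3k/4}$ if $d\ge2$. If \eqref{MR} is only assumed for $\beta=0$, it can still be replaced by $(\sqrt t\,\ln t)^{-k}$.
\end{corollary}

The low frequency part is also stronger than in \cite{MR}. The restriction $s<d$ disappears, and the endpoints $s=\rho<1$ and $\delta_j=s_j+s$ (for $s_j<\frac d2$) are reached. For $s=0$, the function $a$ need not have a limit at infinity.

The rates $\gamma_\alpha$ come from an estimate for
\[
R(\lambda)=(-\Delta+\lambda a+\lambda^2)^{-1}.
\]

\begin{theorem}[High frequency estimate]\label{th-high}
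Assume \eqref{H} and \eqref{Ra}, and let $\tau_0>0$. For real $\tau$ with $|\tau|\ge\tau_0$ the resolvent $R(i\tau)$ exists and
\[
\|R(i\tau)\|\le C\,m_\alpha(|\tau|),
\]
where $C$ depends only on $\alpha,c_0,c_1,c_2,r_0,\tau_0$. In particular it does not depend on $\omega$.
\end{theorem}

We say that an absorption index is \emph{$\alpha$-admissible} if it satisfies \eqref{H} and \eqref{Ra}, equals $1$ for $|x|\ge r_0$, and is smooth in $x$ with bounded $x$-derivatives up to order $\lfloor\alpha\rfloor$, all the constants depending only on $d$ and $\alpha$.

\begin{theorem}[Optimality]\label{th-opt}
Let $d\ge1$, $n\ge3$ and $\alpha\ge0$. There is $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every large $\tau$ there are a smooth cross-section $\omega\subset\R^n$ and an $\alpha$-admissible $a$ such that $\|R(i\tau)\|\ge c\,m_\alpha(\tau)$.
\item[(ii)] There are a cross-section $\omega\subset\R^n$, smooth except at one boundary point, and an $\alpha$-admissible $a$ such that $\|R(i\tau)\|\ge c\,m_\alpha(\tau)$ along a sequence $\tau\to\infty$. Moreover, for all $k\in\N^*$ and $\delta\ge0$,
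\[
\limsup_{t\to\infty}\ \gamma_\alpha(t)^{-k}\,\|e^{tA}(1-A)^{-k}\|_{\mathcal L(\HH^\delta,\EE^{-\delta})}>0 .
\]
\end{enumerate}
\end{theorem}

For $k=1$ and $\delta>\frac d2$ this upper limit is also finite, by Theorem \ref{th-decay} with $s=0$. Hence, for bounded damping, no wave guide decays as slowly as $t^{-1/2}$ at high frequencies, but the gain can be as small as one logarithm. For $d\le3$, the examples with $\alpha=\lfloor d/2\rfloor+1$ satisfy \eqref{MR}, so the exponents $2/3$ and $3/4$ of Corollary \ref{cor} are optimal in the same sense.

We do not claim that the rates are attained on one fixed smooth cross-section, or when $n\le2$. Nor do we claim that $3/4$ is optimal under \eqref{MR} when $d\ge4$.

\medskip
Section \ref{sec-res} contains the resolvent estimates, and Theorem \ref{th-decay} is deduced from them in Section \ref{sec-decay}. Theorem \ref{th-opt} is proved in Section \ref{sec-opt}, with a geometric lemma postponed to the appendix. Section \ref{sec-rel} deals with the Dirichlet and Klein--Gordon problems.

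\section{Resolvent estimates}\label{sec-res}

\subsection{General properties}
Let $\lambda\neq0$ be such that $R(\lambda)$ exists. For $(f,g)\in\HH^0$ we have
\begin{equation}\label{resA}
(\lambda-A)^{-1}(f,g)=(u,\lambda u-f),\qquad u=R(\lambda)\big((\lambda+a)f+g\big).
\end{equation}
Since $u=\lambda^{-1}(f-R(\lambda)\nabla^*\nabla f)+R(\lambda)g$, this operator extends to $\EE$ and
\begin{equation}\label{resA2}
\|(\lambda-A)^{-1}\|_{\mathcal L(\EE)}\lesssim\frac{1+\|\nabla R(\lambda)\nabla^*\|}{|\lambda|}+\|\nabla R(\lambda)\|+\|R(\lambda)\nabla^*\|+|\lambda|\,\|R(\lambda)\|.
\end{equation}

\begin{lemma}\label{lem-sector}
There is $\lambda_0\in\,]0,\frac14]$ such that on $\Sigma=\{0<|\lambda|\le\lambda_0,\ |\arg\lambda|\le\frac{3\pi}4\}$ both resolvents exist and
$\|R(\lambda)\|+\|(\lambda-A)^{-1}\|_{\mathcal L(\EE)}\lesssim|\lambda|^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{H} and the Poincar\'e inequality in $x$ we have $\|u\|^2\lesssim\|\nabla_xu\|^2+\|\sqrt a\,u\|^2$. So for $\lambda\in\Sigma$, with $\lambda_0$ small,
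\[
\Re\Big[e^{-\frac i2\arg\lambda}\big(\|\nabla u\|^2+\lambda\|\sqrt a\,u\|^2+\lambda^2\|u\|^2\big)\Big]\gtrsim\|\nabla u\|^2+|\lambda|\,\|u\|^2 .
\]
The Lax--Milgram theorem gives $\|R\|\lesssim|\lambda|^{-1}$, $\|\nabla R\|+\|R\nabla^*\|\lesssim|\lambda|^{-1/2}$ and $\|\nabla R\nabla^*\|\lesssim1$. We conclude with \eqref{resA2}.
\end{proof}

Now let $\tau\ge\tau_0$ and $u\in\mathcal D(\Delta)$, and set
\begin{equation}\label{defK}
f=(-\Delta+i\tau a-\tau^2)u,\qquad K=\tau\|f\|\|u\|+\|f\|^2 .
\end{equation}
The imaginary part of $\langle f,u\rangle$ gives
\begin{equation}\label{im}
\tau^2\|\sqrt a\,u\|^2\le\tau\|f\|\|u\|\le K .
\end{equation}
Let $\theta\in W^{1,\infty}(\R^d)$ be real and vanish for $|x|\le r_0$. From \eqref{H}, \eqref{im} and the identity
$\|\nabla(\theta u)\|^2=\Re\langle f,\theta^2u\rangle+\tau^2\|\theta u\|^2+\|u\nabla\theta\|^2$ we get
\begin{equation}\label{ext}
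\tau^2\|\theta u\|^2+\|\nabla(\theta u)\|^2\lesssim K .
\end{equation}

\subsection{Contribution of high frequencies}
In this paragraph primes, convolutions and Fourier transforms refer to the variable $x_1$. If $w\in\mathcal D(\Delta)$ has bounded support in $x_1$, we have the Rellich--Morawetz identity
\begin{equation}\label{virial}
2\|w'\|^2=\Re\big\langle(-\Delta-\tau^2)w,\ 2x_1w'+w\big\rangle .
\end{equation}
Indeed, $-\Delta-\tau^2=-\partial_{x_1}^2+T_1$ with $T_1$ selfadjoint in the other variables. After a spectral truncation of $T_1$, its contribution is $\int\partial_{x_1}(x_1\langle T_1w,w\rangle)\,dx_1=0$.

Morawetz multipliers, and a splitting according to the size of $a$, are used for the torus in \cite{DK,K25}. Here we apply \eqref{virial} to averages of $u$ in $x_1$. One scale of averaging is enough for $\alpha>0$, while for $\alpha=0$ we compare about $\ln\tau$ scales.

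\begin{proof}[Proof of Theorem \ref{th-high}]
By complex conjugation we may assume $\tau>0$. We use the notation \eqref{defK}.

\step Let $\chi\in C_0^\infty(\R)$ be real and equal to $1$ on $[-r_0,r_0]$, and let $v=\chi(x_1)u$. Then
\begin{equation}\label{eqv}
(-\Delta-\tau^2)v=-i\tau av+\chi f+\chi''u-2(\chi'u)' .
\end{equation}
By \eqref{im} and \eqref{ext}, the right-hand side is $O(\sqrt K)$ in $L^2$ and $\|u-v\|^2\lesssim K/\tau^2$. Then \eqref{virial} and the Poincar\'e inequality give $\|v\|^2\lesssim\|v'\|^2\lesssim K$. Hence $\|u\|\lesssim\tau\|f\|$. The same holds for the adjoint, so $R(i\tau)$ exists. From now on we may assume that $\tau$ is large.

\step For $j\in\N$ let $h_j=2^{-j}$, let $M_j$ be the convolution by $h_j^{-1}\mathbf 1_{[-h_j/2,h_j/2]}$, and set
\[
e_j=\|(M_jv)'\|^2=h_j^{-2}\|v(\cdot+h_j)-v\|^2,\qquad p_j=h_j^{-2}\mathbf 1_{[-h_j,h_j]} .
\]
By the triangle inequality, and since $v$ has bounded support in $x_1$,
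\begin{equation}\label{mono}
\|v\|^2\lesssim e_0\le e_1\le\dots\le\|v'\|^2\lesssim K .
\end{equation}
Let $w=M_jv$ and $Z_j=M_j(2x_1w'+w)$. We have $\|Z_j\|+h_j\|Z_j'\|\lesssim\sqrt{e_j}$. Since $w'$ is a difference quotient of $v$, we also have the pointwise bound
\begin{equation}\label{ptw}
|Z_j|\lesssim p_j*|v| .
\end{equation}
We apply \eqref{virial} to $w$, use \eqref{eqv}, and integrate by parts in the last term. This yields
\begin{equation}\label{key}
e_j\lesssim\tau\int_\Omega a|v||Z_j|+\|f\|^2+\frac K{(\tau h_j)^2}.
\end{equation}

\step Assume $\alpha>0$. The set where $a\le2c_2h_j^\alpha$ contributes at most $C\sqrt{Kh_j^\alpha e_j}$ to the first term of \eqref{key}. At a point of the complement, \eqref{Ra} gives $a(x,y)\le2c_2a(x',y)$ whenever $|x'-x|\le h_j$. So at such a point $\sqrt a\,|Z_j|\lesssim p_j*(\sqrt a\,|v|)$. The complement therefore contributes at most $C\tau h_j^{-1}\|\sqrt a\,v\|^2\lesssim K/(\tau h_j)$. Choosing $h_j\simeq\tau^{-1/(1+\alpha)}$ we obtain
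\[
\|u\|^2\lesssim e_j+K\tau^{-2}\lesssim K\tau^{-\frac\alpha{1+\alpha}}+\|f\|^2\lesssim m_\alpha(\tau)\|f\|\|u\|+\|f\|^2,
\]
and the estimate follows.

\step Assume $\alpha=0$, and let $L=\frac12\log_2\tau$. It is enough to prove that
\begin{equation}\label{goal}
e_0\lesssim KL^{-2}+\|f\|^2 .
\end{equation}
For $j\le L$ the last two terms of \eqref{key} are at most $\|f\|^2+K/\tau$. We may assume that $e_0$ exceeds a large multiple of this quantity, since otherwise \eqref{goal} holds. By \eqref{mono} these terms are then absorbed by $e_j$.

Let $J,m\in\N$ with $J+m\le L$, and let $p=\sum_{j\le J}p_j$. We have $\hat p(0)\le2^{J+2}$ and
\[
|\hat p(\xi)-\hat p(0)|\le\sum_{j}\min(h_j\xi^2,4h_j^{-1})\lesssim|\xi| .
\]
With $w=M_{J+m}v$ we write $|v|=|w|+(|v|-|w|)$. The first term satisfies $\||w|'\|\le\sqrt{e_{J+m}}$. The second has norm at most $h_{J+m}\|v'\|$. Hence
\[
\big\|p*|v|-\hat p(0)|v|\big\|\lesssim\sqrt{e_{J+m}}+2^{-m}\sqrt K .
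\]
Moreover $\tau\hat p(0)\|\sqrt a\,v\|^2\lesssim2^JK/\tau\le2^{-m}K$. Summing \eqref{key} over $j\le J$ and using \eqref{ptw}, we get
\[
\sum_{j=0}^Je_j\lesssim\sqrt{Ke_{J+m}}+2^{-m}K .
\]
Set $\e_j=\sqrt{e_j/(CK)}$, with $C$ such that $\e_j\le1$ for all $j$. Taking $J=j+m$, we find $C_1\ge1$ such that
\[
m\,\e_j^2\le C_1(\e_{j+2m}+2^{-m})\qquad\text{if }j+2m\le L .
\]
Suppose that $\e_j\ge\eta>0$, and take $m=\lceil3C_1/\eta\rceil$. Then $2^{-m}\le\eta$ and $2m\le8C_1/\eta$. If $j+2m\le L$, it follows that $\e_{j+2m}\ge2\eta$. We iterate from $j=0$ and $\eta=\e_0$. All the indices reached are at most $16C_1/\e_0$. If this number were at most $L$, the sequence $(\e_j)$ would be unbounded. So $\e_0\le16C_1/L$, which gives \eqref{goal}.
\end{proof}

The real part of the equation gives $\|\nabla R(i\tau)\|\lesssim|\tau|m_\alpha(|\tau|)$. The same bound holds for $R(i\tau)\nabla^*$ by duality, and using the real part again we get $\|\nabla R(i\tau)\nabla^*\|\lesssim\tau^2m_\alpha(|\tau|)$. Thus \eqref{resA2} yields
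\begin{equation}\label{highA}
\|(i\tau-A)^{-1}\|_{\mathcal L(\EE)}\lesssim|\tau|\,m_\alpha(|\tau|),\qquad|\tau|\ge\tau_0 .
\end{equation}

\subsection{Contribution of low frequencies}
Fix a small $\lambda_1\in\,]0,\lambda_0[$. For $t>1/\lambda_1$, let $\Gamma_t\subset\Sigma$ be the path from $\lambda_1e^{-3i\pi/4}$ to $\lambda_1e^{3i\pi/4}$ made of two radial segments and of an arc of the circle $|\lambda|=1/t$.

\begin{proposition}\label{prop-low}
Let $\psi$ be holomorphic for $|\lambda|<1$ and set $I_j(t)=\int_{\Gamma_t}e^{t\lambda}\lambda^j\psi(\lambda)R(\lambda)\,d\lambda$. Under the assumptions of Theorem \ref{th-decay},
\begin{align}
\|\jx^{-\delta_1}I_j(t)\jx^{-\delta_2}\|&\lesssim t^{-j-\frac12(s_1+s_2)},\qquad j=0,1,\label{low1}\\
\|\jx^{-\delta_1}\nabla I_0(t)\jx^{-\delta_2}\|&\lesssim t^{-\frac12(1+s_1+s_2+s)}.\label{low2}
\end{align}
\end{proposition}

\begin{proof}
We call a term \emph{negligible} if it is holomorphic on $|\lambda|\le\lambda_1$ with bounds polynomial in $t$. Such a term contributes $O(e^{-ct})$, since $\Gamma_t$ can be replaced by the segment joining its ends. We also note that $\int_{\Gamma_t}|e^{t\lambda}||t\lambda|^N\,t|d\lambda|\lesssim1$ for every $N\in\N$.

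\step Let $r=\sqrt t$, and let $X_p$ be the space $L^p(\R^d;L^2(\omega))$ with its norm multiplied by $r^{d/2-d/p}$. We set $X^+=X_2\cap X_\infty$ and $X^-=X_1+X_2$. We have $\|\jx^{-\delta_j}\|_{L^2(|x|\le r)}\lesssim r^{d/2-s_j}$, and $\jx^{-\delta_j}\le r^{-s_j}$ for $|x|\ge r$. Therefore
\begin{equation}\label{weights}
\|\jx^{-\delta_1}\|_{X^+\to L^2}\lesssim r^{-s_1},\qquad\|\jx^{-\delta_2}\|_{L^2\to X^-}\lesssim r^{-s_2}.
\end{equation}
Let $G=(1-t\Delta)^{-1}$. The kernel of $(1-\Delta_x)^{-1}$ and its gradient are $O(|x|^{1-d}e^{-|x|/2})$. By scaling and the spectral theorem for $T$, the operators $G$ and $r\nabla G$ are convolutions in $x$ with operator valued kernels of norm at most $Cg_r(x)$, where
\[
g_r(x)=r^{-1}|x|^{1-d}e^{-|x|/2r}.
\]
By Young's inequality they map $X_p$ to $X_q$, uniformly in $r$, when $0\le\frac1p-\frac1q\le\frac1{2d}$.

With $V=1-t\lambda a-t\lambda^2$ we have $R=tG+GVR=tG+RVG$. Hence
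\[
R=\Pi+\tilde R,\qquad\Pi=t\sum_{l<2d}G(VG)^l,\qquad\tilde R=(GV)^dR\,(VG)^d .
\]
The terms $\Pi$ and $\nabla\Pi$ are negligible. On $\Gamma_t$ we have $|V|\lesssim|t\lambda|$ and $\|R\|\lesssim t$. So $\tilde R$ and $r\nabla\tilde R$ map $X^-$ to $X^+$ with norm $O(t|t\lambda|^{2d})$. With \eqref{weights}, this proves \eqref{low1}, and also \eqref{low2} when $s=0$.

\step Let $s>0$. We first treat the resolvent $R_1$ corresponding to $a=1$. Since $\omega$ is Lipschitz, $0$ is isolated in the spectrum of $T$, so $\nabla_yR_1$ is negligible if $\lambda_1$ is small. For the other derivatives we use the identity
\[
\partial_\lambda\partial_{x_l}R_1=(\lambda+\tfrac12)[x_l,R_1].
\]
An integration by parts in $\lambda$ and the first step give the bound $t^{-1-\frac12(s_1+s_2)}$ for $\nabla_xI_0(t)$ between the weights of exponents $\delta_j-s+1$. Between the weights of exponents $\delta_j-s$, the first step gives $t^{-\frac12(1+s_1+s_2)}$. Complex interpolation yields \eqref{low2} for $R_1$.

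\step Let $a_0=1-a$. For $|x|\ge r$ we have $|a_0|\lesssim r^{-s}$. On the other hand, by rearrangement and the assumption on $\rho$,
\[
\int_{|x'|\le r}g_r(x-x')\langle x'\rangle^{-\rho}dx'\lesssim r^{-1}e^{-|x|/2r}\int_0^r\langle\sigma\rangle^{-\rho}d\sigma\lesssim r^{-s}e^{-|x|/2r}.
\]
It follows that $Ga_0$ and $r\nabla Ga_0$ are $O(r^{-s})$ on $X^+$. Transposing the kernel, we see that $a_0G$ is $O(r^{-s})$ on $X^-$. We decompose $R_1=\Pi_1+\tilde R_1$ as above and write
\[
R-R_1=\lambda R_1a_0R=\lambda\Pi_1a_0\Pi+\lambda(\Pi_1+\tilde R_1)a_0\tilde R+\lambda\tilde R_1a_0\Pi .
\]
Apply $r\nabla$ to this identity. The first term is negligible. In the second, $\tilde R$ maps $X^-$ to $X^+$, then $Ga_0$ or $r\nabla Ga_0$ acts on $X^+$, and the product of the remaining factors preserves $X^+$. In the third, $a_0G$ acts on $X^-$, and then $r\nabla\tilde R_1$ maps $X^-$ to $X^+$. So these two terms are $O(r^{-s}t|t\lambda|^{4d+1})$ from $X^-$ to $X^+$. This completes the proof of \eqref{low2}.
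\end{proof}

\section{Energy decay}\label{sec-decay}

We set $Q=(1-A)^{-1}$. The next lemma is an instance of the results of Rozendaal, Seifert and Stahn \cite{RSS}, which extend \cite{BT,BCT}. Their argument is short in our case, so we include it.

\begin{lemma}\label{lem-rss}
For $t\ge2$ we have $\|e^{tA}AQ^2\|_{\mathcal L(\EE)}\lesssim\gamma_\alpha(t)$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. Let $\sigma=1/\gamma_\alpha(t)$. We have
\[
(i\tau-A)^{-1}A=i\tau(i\tau-A)^{-1}-1,\qquad(1-i\tau)(i\tau-A)^{-1}Q=(i\tau-A)^{-1}-Q .
\]
So Lemma \ref{lem-sector} and \eqref{highA} give $\|(i\tau-A)^{-1}AQ^2\|_{\mathcal L(\EE)}\lesssim m_\alpha(\sigma)$ for $0<|\tau|\le\sigma$. By the resolvent identity and dissipativity, this norm is at most doubled when $i\tau$ is replaced by $i\tau+1/t$.

Let $\|U\|_\EE=1$ and
\[
Y(\theta)=\mathbf 1_{\theta\ge0}\,\min(\theta,t)\,e^{\theta(A-1/t)}AQ^2U .
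\]
This function is Lipschitz with constant $O(t)$. It is also the convolution of $\mathbf 1_{\theta\ge0}\,e^{\theta(A-1/t)}AQ^2$ with $\mathbf 1_{[0,t]}(\theta)e^{\theta(A-1/t)}U$. Let $\phi$ be a Schwartz function of integral $1$ with $\hat\phi$ supported in $[-1,1]$, and let $\phi_\sigma=\sigma\phi(\sigma\,\cdot)$. Then $\|Y-\phi_\sigma*Y\|_{L^\infty}\lesssim t/\sigma$, and Plancherel's theorem gives $\|\phi_\sigma*Y\|_{L^2}\lesssim m_\alpha(\sigma)\sqrt t$. Since the semigroup is contractive,
\[
\|e^{tA}AQ^2U\|_\EE\lesssim t^{-3/2}\|Y\|_{L^2(t/2,t)}\lesssim\frac1\sigma+\frac{m_\alpha(\sigma)}t\lesssim\gamma_\alpha(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-decay}]
Only large times have to be considered. Let $W=(1-A)^kU_0$. Choose polynomials $P_1,P_2$ with $(1-X)^kP_1(X)+X^{k+4}P_2(X)=1$. Since $Q(1-Q)=-AQ^2$,
\[
U_0=(-AQ^2)^kP_1(Q)W+\psi(A)W,\qquad\psi(\lambda)=(1-\lambda)^{-2k-4}P_2\big((1-\lambda)^{-1}\big).
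\]
By Lemma \ref{lem-rss}, applied $k$ times at time $t/k$, the first term contributes $O(\gamma_\alpha(t)^k)\|W\|_\EE$ in $\EE$. For the second we have
\[
e^{tA}\psi(A)W=\frac1{2i\pi}\int_{\Re\lambda=1/2}e^{t\lambda}\psi(\lambda)(\lambda-A)^{-1}W\,d\lambda .
\]
Let $\Gamma_\infty$ consist of the two unbounded branches of the curve $\Re\lambda=-c\langle\Im\lambda\rangle^{-2}$ which start at the ends of $\Gamma_t$. This determines $c\simeq\lambda_1$. If $\lambda_1$ is small, Lemma \ref{lem-sector}, \eqref{highA} and a Neumann series allow us to move the contour to $\Gamma_t\cup\Gamma_\infty$, and the resolvent is $O(\langle\lambda\rangle^2)$ on $\Gamma_\infty$. Up to a constant, the contribution of $\Gamma_\infty$ is at most
\[
\|W\|_\EE\int_\R e^{-ct\langle\tau\rangle^{-2}}\langle\tau\rangle^{-2k-2}d\tau\lesssim t^{-k}\|W\|_\EE\lesssim\gamma_\alpha(t)^k\|W\|_\EE .
\]
On $\Gamma_t$ we use \eqref{resA} with $(f,g)=W$. The gradient of the first component is estimated by \eqref{low2}, applied with $\psi$ and with $\lambda\psi$. The second component is estimated by \eqref{low1} with $j=1$, the term $-f$ being negligible.
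\end{proof}

\section{Optimality of the decay rates}\label{sec-opt}

We first construct a quasimode in a model where $T-\tau^2$ is replaced by a symmetric matrix. We choose the quasimode first, and then find a matrix for which it solves the equation. Finally we reproduce this matrix with a Neumann Laplacian.

\subsection{A model with finite cross-section}
For a matrix $B$ we denote by $|B|$ the matrix of the absolute values of its entries. The Hilbert--Schmidt norm is written $\|\cdot\|_{HS}$.

\begin{proposition}\label{prop-model}
Let $d\ge1$ and $\alpha\ge0$. For every large $\tau$ there are a finite set $Y$, a real symmetric matrix $B$ on $\C^Y$ with $\||B|\|\le\tau^2/2$, an $\alpha$-admissible function $a$ on $\R^d\times Y$, and functions $u\in H^2(\R^d;\C^Y)$ and $f,g\in L^2(\R^d;\C^Y)$ such that
\begin{equation}\label{quasi}
\begin{gathered}
(-\Delta_x+B+i\tau a)u=f+\sqrt{\tau a}\,g,\\
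\|u\|\simeq1,\qquad\|f\|\lesssim\tau^{-2},\qquad\|g\|^2\lesssim m_\alpha(\tau)^{-1}.
\end{gathered}
\end{equation}
\end{proposition}

The matrix will come from the following lemma.

\begin{lemma}\label{lem-sym}
Let $U$ and $V$ be Hilbert--Schmidt operators between two real Hilbert spaces, with $U^*V$ symmetric. Assume that $V=WU+E$ with $W$ and $E$ Hilbert--Schmidt. Then there is a symmetric $B_0$ such that $\|B_0\|_{HS}\le\sqrt2\|W\|_{HS}$ and $\|V-B_0U\|_{HS}\le\sqrt2\|E\|_{HS}$.
\end{lemma}

\begin{proof}
Let $Uf_p=\sigma_pe_p$, with $\sigma_1\ge\sigma_2\ge\dots>0$, be the singular value decomposition of $U$, and let $P$ be the projection on the closed span of the $e_p$. We take the symmetric $B_0$ such that $\langle B_0e_p,e_q\rangle=\langle We_p,e_q\rangle$ for $p\le q$, $(1-P)B_0P=(1-P)WP$ and $(1-P)B_0(1-P)=0$. The first estimate is clear.

Let $D=V-B_0U$. Then $D=E$ on $\ker U$, $(1-P)D=(1-P)E$, and $\langle Df_p,e_q\rangle=\langle Ef_p,e_q\rangle$ for $p\le q$. Since $U^*D$ is symmetric, the remaining entries are $\langle Df_q,e_p\rangle=\frac{\sigma_q}{\sigma_p}\langle Ef_p,e_q\rangle$ for $p<q$. The second estimate follows.
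\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-model}]
Until the last step, $x$ is a real variable. Let $h=2^{-J}$ satisfy $2\pi\sqrt d\le h\tau^{1/(1+\alpha)}<4\pi\sqrt d$. For $0\le j\le J$ we set $h_j=2^{-j}$ and $q_j=h/h_j$. Let $\beta_0=\beta_J=1$. For $0<j<J$ let $\beta_j=q_j^{\alpha/2}$ if $\alpha>0$ and $\beta_j=1/J$ if $\alpha=0$. In both cases
\begin{equation}\label{beta}
\sum_j\beta_j\lesssim1,\qquad\sum_j\beta_j^{-1}\lesssim\tau^{1/2},\qquad h\lesssim h\sum_j\frac{q_j^\alpha}{\beta_j}\lesssim\frac1{m_\alpha(\tau)} .
\end{equation}

\step \emph{The profile.} Let $\kappa_1$ be the product of $|x|/2$ with a smooth even cut-off, equal to $1$ near $0$ and supported in $[-\frac18,\frac18]$. Let $\kappa_2=\delta_0-\kappa_1''\in C_0^\infty(\R)$, where $\delta_0$ is the Dirac mass. We set
\[
b_j(x)=\sqrt{\beta_jh_j}\,(\kappa_1,\kappa_2)(x/h_j)\in\R^2,\qquad b=(b_0,\dots,b_J).
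\]
Then $b$ and $b'$ are bounded in $H=L^2(\R;\R^{2J+2})$ uniformly in $\tau$, and
\begin{equation}\label{bezout}
(\beta_jh_j)^{-1/2}\big(h_jb_{j,1}''+h_j^{-1}b_{j,2}\big)=\delta_0 .
\end{equation}
Let $c(x)=\langle b(\cdot-x),b\rangle_H=\sum_j\beta_jh_j^2c_*(x/h_j)$, where $c_*=\kappa_1*\kappa_1+\kappa_2*\kappa_2$. The function $c_*$ is even, belongs to $W^{3,\infty}$ and is supported in $[-\frac14,\frac14]$. Hence
\begin{equation}\label{estc}
|c|+|c''|\lesssim1,\qquad|c'(x)|\lesssim|x|,\qquad|c'''(x)|\lesssim(|x|+h)^{-1}.
\end{equation}
Fix a non-zero $\psi\in C_0^\infty(]-\frac12,\frac12[;[0,1])$ and let $\chi=\psi^{100}$. We set
\begin{gather*}
u^0(x,z)=\chi(x)b(z-x),\\
w(x,z)=(\partial_x^2-\partial_z^2)u^0=\chi''(x)b(z-x)-2\chi'(x)b'(z-x).
\end{gather*}
We regard these as functions of $x$ with values in $H$. Then
\[
S(x,x'):=\langle w(x),u^0(x')\rangle_H=\chi(x')\big(\chi''(x)c(x-x')+2\chi'(x)c'(x-x')\big).
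\]

\step \emph{A source which makes this kernel symmetric.} We set $F(x,x')=0$ if $\chi(x)=0$, and otherwise
\[
F(x,x')=\frac{S(x',x)-S(x,x')}{\chi(x)+\chi(x')}=F^{(0)}c(x-x')+F^{(1)}c'(x-x'),
\]
where
\[
F^{(0)}=\frac{\chi(x)\chi''(x')-\chi''(x)\chi(x')}{\chi(x)+\chi(x')},\qquad
F^{(1)}=-2\,\frac{\chi(x)\chi'(x')+\chi'(x)\chi(x')}{\chi(x)+\chi(x')} .
\]
Write $p=\psi(x)$ and $q=\psi(x')$. Both coefficients are sums of terms $p^{100-i}q^{100-i'}/(p^{100}+q^{100})$ with $i+i'\le2$, multiplied by fixed smooth functions. By homogeneity, their derivatives of order at most $2$ in $x'$ are $O(\psi(x)^{96})$. Moreover $F^{(0)}$ vanishes for $x=x'$. With \eqref{estc} we obtain
\[
|\partial_{x'}^lF(x,x')|\lesssim\psi(x)^{96}\,(|x-x'|+h)^{1-l},\qquad l=0,1,2 .
\]
A dyadic partition of unity in $x-x'$ gives $F=\sum_{j=0}^JF_j$, with $|\partial^l_{x'}F_j|\lesssim\psi(x)^{96}h_j^{1-l}$. Each $F_j$ is supported in $|x-x'|\le2h_j$, and also in $|x-x'|\ge h_j/2$ if $j<J$. We define $g^0=(g^0_j)_j$ by
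\[
g_j^0(x,z)=(\beta_jh_j)^{-1/2}\big(h_j\partial_z^2F_j(x,z),\ h_j^{-1}F_j(x,z)\big).
\]
Then $\|g_j^0(x,\cdot)\|\lesssim\beta_j^{-1/2}\psi(x)^{96}$, and $\langle g^0(x),u^0(x')\rangle_H=\chi(x')F(x,x')$ by \eqref{bezout}. So $v^0=w+g^0$ satisfies $\|v^0(x)\|_H\lesssim\tau^{1/4}\psi(x)^{96}$, and the kernel
\begin{equation}\label{symm}
\langle v^0(x),u^0(x')\rangle_H=\frac{\chi(x)S(x,x')+\chi(x')S(x',x)}{\chi(x)+\chi(x')}
\end{equation}
is symmetric (it is $0$ when $\chi(x)\chi(x')=0$). Notice that for $j<J$ the supports of $u_j^0$ and $g_j^0$ are disjoint.

\step \emph{The transverse operator.} Let $\varphi,\tilde\varphi\in C_0^\infty(\R;[0,1])$ be even. We take $\varphi$ supported in $[-1,1]$ and equal to $1$ near $0$, and $\tilde\varphi$ supported in $]-\pi,\pi[$ and equal to $1$ on $[-2,2]$. Let $\Phi=\varphi(hD)$ and $\tilde\Phi=\tilde\varphi(hD)$. Since $\hat\chi$ decays rapidly,
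\begin{equation}\label{band}
\|(1-\tilde\Phi)\chi\Phi\|_{HS}=O(\tau^{-\infty}).
\end{equation}
We identify $v\in L^2(\R;H)$, isometrically, with the Hilbert--Schmidt operator $\phi\mapsto\int v(x)\phi(x)dx$. Let $U$ and $V$ correspond to $\Phi_xu^0$ and $\Phi_xv^0$. Then $U\phi=b*(\chi\Phi\phi)$, and $U^*V$ is symmetric by \eqref{symm}.

Splitting according to whether $\psi(x)\ge\tau^{-1/40}$ or not, we write $v^0=\chi v^1+v^2$ with $\|v^1\|\lesssim\tau^{\frac14+\frac1{10}}$ and $\|v^2\|\lesssim\tau^{-2}$. By \eqref{bezout} with $j=J$, there is $\Lambda:H\to L^2(\R)$ of norm $O(h^{-3/2})=O(\tau^{3/2})$ such that $\Lambda(b*\phi)=\tilde\Phi\phi$ for all $\phi$. With \eqref{band} this gives
\[
V=v^1\chi\Phi+v^2\Phi=(v^1\Lambda)U+E,\qquad\|v^1\Lambda\|_{HS}\lesssim\tau^{\frac{37}{20}},\quad\|E\|_{HS}\lesssim\tau^{-2}.
\]
Lemma \ref{lem-sym} provides a symmetric $B_0$ on $H$ with $\|B_0\|_{HS}=o(\tau^2)$ and $B_0\Phi_xu^0=\Phi_x(w+g^0)+O(\tau^{-2})$. We set
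\[
u=\tilde\Phi_z\Phi_xu^0,\qquad\tilde g=\tilde\Phi_z\Phi_xg^0,\qquad B=\partial_z^2+\tilde\Phi B_0\tilde\Phi .
\]
Using \eqref{band} again, we have in $L^2$
\begin{equation}\label{free}
(-\partial_x^2+B)u=\tilde g+O(\tau^{-2}).
\end{equation}
Moreover $\|u\|\simeq1$, because the component $j=0$ tends to a fixed non-zero function as $\tau\to\infty$.

All the terms of \eqref{free} have frequencies in $z$ contained in $[-\pi/h,\pi/h]$. On such functions, sampling at $z\in h\Z$ and multiplying by $\sqrt h$ is unitary onto $\ell^2$. From now on we work with the samples. The operator $\partial_z^2$ becomes the convolution by the sequence equal to $-\pi^2/(3h^2)$ at $0$ and to $2(-1)^{l+1}/(lh)^2$ at $l\ne0$. This sequence has $\ell^1$ norm $\pi^2/h^2\le\tau^2/(4d)$. Hence, for large $\tau$,
\[
\||B|\|\le\pi^2h^{-2}+\|B_0\|_{HS}\le\tau^2/(2d).
\]

\step \emph{The damping.} Fix an integer $\nu\ge\max(1,\alpha)$. Let $\zeta$ be the $\nu$-th power of a smooth function with values in $[0,1]$, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ outside $[-\frac38,\frac38]$. On both components of index $j$ we set
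\[
a_j(x,z)=h_j^\alpha\,\zeta\Big(\frac{x-z}{h_j}\Big)+h^\alpha q_j^3 .
\]
Since $\zeta(\xi')\lesssim\zeta(\xi)+|\xi-\xi'|^\alpha$, these functions satisfy \eqref{Ra} uniformly. Their $x$-derivatives of order at most $\alpha$ are uniformly bounded.

The kernel of $\tilde\Phi_z\Phi_x$ is rapidly decreasing at scale $h$. By the Schur test, this operator followed by sampling has norm $O(q_j^M)$, for every $M$, between sets at distance $\gtrsim h_j$. The function $u_j^0$ has norm $O(h_j)$ and is supported in $|x-z|\le h_j/8$. The function $g_j^0$ has norm $O(\beta_j^{-1/2})$, and for $j<J$ it is supported in $|x-z|\ge h_j/2$. Since $\tau h^\alpha\simeq h^{-1}$, we get for $M$ large
\begin{align*}
\|\sqrt{\tau a_j}\,u_j\|^2&\lesssim h^{-1}\big(q_j^{2M-\alpha}+q_j^3\big)h_j^2\lesssim hq_j,\\
\|\tilde g_j/\sqrt{\tau a_j}\|^2&\lesssim h\big(q_j^\alpha+q_j^{2M-3}\big)\beta_j^{-1}\lesssim hq_j^\alpha\beta_j^{-1}.
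\end{align*}
For $j=J$ these bounds follow directly from $a_J\simeq h^\alpha$. Let $g=\tilde g/\sqrt{\tau a}+i\sqrt{\tau a}\,u$. By \eqref{beta} and \eqref{free}, \eqref{quasi} holds in one variable, with the index set $h\Z\times\{1,\dots,2J+2\}$. Since $B$ is bounded, it still holds after restriction of the functions and of the matrix to a large finite subset $Y_1$. We also note that $u$ and $g$ are $O(\tau^{-\infty})$ in $L^2(|x|\ge1)$.

\step \emph{Conclusion.} We take $Y=Y_1^d$, the tensor product of $d$ copies of $u$, the sum of the $d$ copies of $B$ acting on each factor, and the function $\sum_la(x_l,y_l)$. This sum dominates each of its terms, so \eqref{quasi} holds on $\R^d$, and $\||B|\|\le\tau^2/2$.

Finally let $\vartheta$ be the $\nu$-th power of a smooth function with values in $[0,1]$, equal to $0$ on $[-1,1]^d$ and to $1$ outside $[-2,2]^d$. We replace $a$ by $\vartheta+(1-\vartheta)a$. This changes $f$ by $O(\tau^{-\infty})$. The new function is comparable to $\vartheta+a$, so it satisfies \eqref{Ra}, and it is $\alpha$-admissible.
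\end{proof}

\subsection{Back to the wave guide}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem-rooms}
Let $n\ge3$ and $\eta>0$, and let $B$ be a real symmetric matrix on $\C^Y$ with $\||B|\|\le\tau^2/2$. There are a smooth connected open set $\omega\subset\R^n$ of diameter less than $\eta$, disjoint open subsets $(\omega^l)_{l\in Y}$ of $\omega$, and an isometry $\II:\C^Y\to L^2(\omega)$ which maps the $l$-th basis vector into $L^2(\omega^l)$, such that
\begin{equation}\label{approx}
\|(T+1)^{-1}\II(B+\tau^2+1)-\II\|<\eta .
\end{equation}
Moreover, given a neighborhood $\mathcal N$ of $\bar\omega$, \eqref{approx} remains true for the Neumann Laplacian of any open set $\omega'\supset\omega$ such that $(\omega'\setminus\omega)\cap\mathcal N$ has small enough measure.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th-opt}]
We apply Lemma \ref{lem-rooms} to the matrix of Proposition \ref{prop-model}. We set $a(x,y)=a(x,l)$ for $y\in\omega^l$, and $a=1$ for all other $y$.

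\step Let $\II'=(T+1)^{-1}\II(B+\tau^2+1)$. Then $(T-\tau^2)\II'=\II B+(\tau^2+1)(\II-\II')$ and $a\II=\II a$. If $\eta$ is small enough, depending on $\tau$, we thus have $\II'u\in\mathcal D(\Delta)$, $\|\II'u\|\simeq1$ and
\[
(-\Delta+i\tau a-\tau^2)\II'u=\sqrt{\tau a}\,\II g+O(\tau^{-2}).
\]
Estimate \eqref{im} for the adjoint gives $\|R(i\tau)\sqrt{\tau a}\|^2\le\|R(i\tau)\|$. Therefore
\[
1\lesssim\big(\|R(i\tau)\|/m_\alpha(\tau)\big)^{1/2}+\tau^{-2}\|R(i\tau)\|,
\]
which proves (i).

\step We apply this construction to a sequence $\tau_i\to\infty$. The sets $\omega_i$ obtained are as small as we wish, so we can place their closures in disjoint open balls $\mathcal N_i$ which are aligned and shrink to a point. We join $\omega_i$ to $\omega_{i+1}$ by a thin tube, attached smoothly and meeting no other ball. If the tubes are thin enough, the union $\omega$ satisfies \eqref{approx} for every $i$. With $a=1$ over the tubes, the previous step gives $\|R(i\tau_i)\|\gtrsim m_\alpha(\tau_i)$ for all $i$.

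\step Let $\tau=\tau_i$ be large. Choose $u\in\mathcal D(\Delta)$ with $\|u\|=1$ and $\|f\|\lesssim1/m_\alpha(\tau)$, where $f$ is given by \eqref{defK}. Let $U=(u,i\tau u)$, so that $(A-i\tau)U=(0,-f)$. Let $W=\chi U$, where $\chi\in C_0^\infty(\R^d)$ is real and equals $1$ for $|x|\le r_0$. By \eqref{ext} we have $\|U-W\|_\EE\lesssim\sqrt\tau$. Hence $\|W\|_{\HH^\delta}\simeq\|W\|_{\EE^{-\delta}}\simeq\tau$, and Duhamel's formula gives
\[
\|e^{\theta(A-i\tau)}W-W\|_\EE\lesssim\theta/m_\alpha(\tau)+\sqrt\tau,\qquad\theta\ge0 .
\]
Let $t=c'\tau m_\alpha(\tau)$ with $c'>0$ small, and let $\phi\in C_0^\infty(]0,1[)$ be non-negative with integral $1$. Integrating by parts $k$ times, we get
\begin{align*}
\tau&\lesssim\Big\|\int\phi(\theta-t)e^{-i\tau\theta}e^{\theta A}W\,d\theta\Big\|_{\EE^{-\delta}}\\
&=\Big\|\int(1+\partial_\theta)^k\big(\phi(\theta-t)e^{-i\tau\theta}\big)\,e^{\theta A}Q^kW\,d\theta\Big\|_{\EE^{-\delta}}
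\lesssim\tau^{k+1}\sup_{t\le\theta\le t+1}\|e^{\theta A}Q^k\|_{\mathcal L(\HH^\delta,\EE^{-\delta})}.
\end{align*}
Since $\gamma_\alpha(t)\simeq1/\tau$, this proves (ii).
\end{proof}

\section{Related problems}\label{sec-rel}

The proof of Theorem \ref{th-high} only uses that $T$ is selfadjoint and non-negative on $L^2(\omega)$, provided that $\|\nabla_yu\|$ is read as $\|T^{1/2}u\|$. It therefore applies to the Dirichlet condition, and to the Klein--Gordon equation with either boundary condition. In these cases $T$ is bounded below by a positive constant, so $A$ is invertible. Lemma \ref{lem-rss} then gives the following result, which improves the rate $t^{-k/2}$ of \cite[Section 4]{MR}.

\begin{theorem}
Assume \eqref{H} and \eqref{Ra}, and let $k\in\N^*$. For the damped wave equation on $\Omega$ with Dirichlet condition, and for the damped Klein--Gordon equation on $\Omega$, we have in the corresponding energy norm
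\[
\|e^{tA}U_0\|\le C\gamma_\alpha(t)^k\|A^kU_0\|,\qquad t\ge2,\quad U_0\in\mathcal D(A^k).
\]
\end{theorem}

\appendix
\section{Rooms and passages}

We prove Lemma \ref{lem-rooms} by combining two known devices. The first is the doubling of vertices which turns a diagonally dominant matrix into a graph Laplacian \cite{Gr}. The second is the approximation of a graph Laplacian by the Neumann Laplacian of rooms joined by thin channels, see \cite{CdV,JM}.

\begin{proof}[Proof of Lemma \ref{lem-rooms}]
The vector $\mu=\sum_{i\ge0}(\frac32\tau^{-2}|B|)^i(1,\dots,1)$ has positive entries and satisfies $|B|\mu\le\frac23\tau^2\mu$ entrywise.

\step We consider the graph with vertices $(l,\pm)$, $l\in Y$, of mass $\mu_l^2/2$, and one more vertex $o$ of mass $1$. If $l\ne l'$ and $B_{ll'}\ne0$, we join $(l,\pm)$ to $(l',\mp\operatorname{sgn}B_{ll'})$ with weight $\frac12|B_{ll'}|\mu_l\mu_{l'}$. We join $(l,\pm)$ to $o$ with weight
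\[
\frac{\mu_l}2\Big((\tau^2+B_{ll})\mu_l-\sum_{l'\ne l}|B_{ll'}|\mu_{l'}\Big)>0 .
\]
This graph is connected. Denote its masses by $M_p$, its weights by $w_{pq}$, and let $(Lv)_p=M_p^{-1}\sum_qw_{pq}(v_p-v_q)$. The map defined by $(\II_0u)_{(l,\pm)}=\pm u_l/\mu_l$ and $(\II_0u)_o=0$ is an isometry from $\C^Y$ into $\ell^2(M)$. A direct computation gives $L\II_0=\II_0(B+\tau^2)$.

\step Since $n\ge3$, we can place the vertices far apart in $\R^n$ so that the edges are segments which meet only at their ends. Around each vertex $p$ we put a convex polytope $P_p$ of volume $M_p$, such that each edge leaves it orthogonally through the interior of a face. A suitable polytope circumscribed about a ball centered at $p$ has this property. Along the edge $pq$ we join the two polytopes by a circular cylinder of length $\ell_{pq}$ and cross-sectional measure $\e^2w_{pq}\ell_{pq}$. For small $\e$ this defines a connected Lipschitz open set $\omega_\e$.

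For a function $v$ on the vertices, let $\bar v$ be equal to $v_p$ on $P_p$ and to $0$ on the cylinders. Let $\hat v$ be the continuous function equal to $v_p$ on $P_p$ and affine along the cylinders. We may work with real functions. For $\phi\in H^1(\omega_\e)$, let $\phi_p$ be its mean on $P_p$, and let $\phi_{p,q}$ be its mean on the end of the cylinder $pq$ which touches $P_p$. Summing over the edges,
\begin{align*}
\e^{-2}\int\nabla\hat v\cdot\nabla\phi&=\sum w_{pq}(v_p-v_q)(\phi_{p,q}-\phi_{q,p}),\\
\int\overline{(Lv)}\,\phi&=\sum w_{pq}(v_p-v_q)(\phi_p-\phi_q).
\end{align*}
The trace maps $H^1(P_p)$ to $L^\varrho(\partial P_p)$ for some $\varrho>2$. With the H\"older and Poincar\'e inequalities this gives $|\phi_{p,q}-\phi_p|\lesssim\e^{-2/\varrho}\|\nabla\phi\|$. Also $\|\hat v-\bar v\|=O(\e)$. For the scalar product $\langle\cdot,\cdot\rangle_\e$ associated with $\|\phi\|_\e^2=\e^{-2}\|\nabla\phi\|^2+\|\phi\|^2$, we deduce that
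\[
\Big|\langle\hat v,\phi\rangle_\e-\int\overline{(Lv+v)}\,\phi\Big|\le o(1)\,\|\phi\|_\e\qquad\text{as }\e\to0 .
\]
Hence $\|(\e^{-2}T_{\omega_\e}+1)^{-1}\overline{(Lv+v)}-\bar v\|\to0$. By dilation, $\e^{-2}T_{\omega_\e}$ is unitarily equivalent to the Neumann Laplacian of $\omega=\e\,\omega_\e$. So \eqref{approx} holds on this small Lipschitz set, where $\II$ is obtained from $u\mapsto\overline{(\II_0u)}$ by dilation, and $\omega^l=\e(P_{(l,+)}\cup P_{(l,-)})$.

\step We now prove the last assertion for any Lipschitz $\omega$. Let $f\in L^2(\omega)$, and extend $(T_\omega+1)^{-1}f$ to a function $w\in H^1(\R^n)$ supported in $\mathcal N$. For $\phi\in H^1(\omega')$ we have
\[
\langle w,\phi\rangle_{H^1(\omega')}-\langle f,\phi\rangle_{L^2(\omega)}=\int_{\omega'\setminus\omega}(\nabla w\cdot\nabla\phi+w\phi).
\]
So $\|(T_{\omega'}+1)^{-1}f-w\|^2_{H^1(\omega')}\le\int_{\omega'\setminus\omega}(|\nabla w|^2+w^2)$, which tends to $0$ with the measure of $(\omega'\setminus\omega)\cap\mathcal N$. Since $\C^Y$ is finite dimensional and \eqref{approx} is strict, the assertion follows. In particular we can replace $\e\,\omega_\e$ by a slightly larger smooth connected open set, and the proof is complete.
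\end{proof}

\end{document}
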